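\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\gi}{i}
\newcommand{\ai}{\hat{\imath}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{form}{Formula}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{step}{Step}

\title{A lantern lemma for multitwists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $XYZ=1$ be a relation among three multitwists in the mapping class group of a surface. We prove that if one of the three is positive, then the relation is a product of disjoint lantern relations. The other two multitwists are arbitrary. The sign condition cannot be removed.
\end{abstract}

\section{Introduction}

A short relation among Dehn twists often determines how the twisting curves lie on the surface. One may ask whether this remains true for \emph{multitwists}, that is, for products of powers of twists about disjoint curves. We study this question for the relation of Dehn and Johnson:

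\medskip
\noindent\textbf{Lantern relation}\quad Suppose that curves $x$ and $y$ have geometric intersection number $2$ and algebraic intersection number $0$, so that a neighborhood $\Sigma$ of $x\cup y$ is a four-holed sphere. Then
\[ T_xT_yT_z=T_{\partial\Sigma} \]
for a curve $z\subset\Sigma$ meeting each of $x$ and $y$ twice. Here $T_{\partial\Sigma}$ is the product of the four boundary twists. We call $(x,y,z)$ a \emph{lantern}.
\medskip

Answering a question of McCarthy, Margalit \cite[Theorem 1]{ma} proved that a nontrivial relation $T_x^jT_y^k=M$, with $M$ a multitwist, must be a lantern relation or its inverse. Hamidi-Tehrani \cite[Section 6]{ht} independently determined which words in two Dehn twists are multitwists. Margalit went on to ask which hypotheses on $X$ and $Y$ force a relation $XY=M$ to come from lanterns, noting that several lanterns may occur at once \cite[Section 7]{ma}.

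Call a multitwist \emph{positive} if all its exponents are positive. Groups generated by two positive multitwists were studied by Hamidi-Tehrani and by Leininger \cite{le}, who also characterized the $3$-chain relation. Their methods require that neither generator mix positive and negative exponents. For multitwists with arbitrary exponents, de Pool \cite{dp} has characterized the braid relation. We know of no earlier characterization of the lantern relation in which $X$ or $Y$ may be an arbitrary multitwist, even when the other is a single Dehn twist.

We say that a relation $XYZ=1$ among multitwists is a \emph{product of disjoint lanterns} if there are lanterns $(x_\nu,y_\nu,z_\nu)$ on disjoint four-holed spheres $\Sigma_1,\dots,\Sigma_n$, where $n\geq0$, such that
\[ X=X_0\prod_\nu T_{x_\nu},\qquad Y=Y_0\prod_\nu T_{y_\nu},\qquad Z=Z_0\prod_\nu T_{z_\nu}. \]
Here $X_0,Y_0,Z_0$ are required to be multitwists about a single system of disjoint curves outside the $\Sigma_\nu$, with $X_0Y_0Z_0\prod_\nu T_{\partial\Sigma_\nu}=1$.

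\begin{thm}[Lantern characterization, positive case]\label{main}
Let $X$, $Y$, $Z$ be multitwists in $\Mod(S)$ with $XYZ=1$. If one of them is positive, then the relation is a product of disjoint lanterns.
\end{thm}

For example, suppose that $T_x^jY=M$, where $j\ne0$, where $Y$ and $M$ are any multitwists, and where $x$ crosses a curve in $Y$. Then $j=\pm1$, the curve $x$ crosses exactly one curve $y$ in $Y$, the exponent of $y$ is $j$, and $x$ and $y$ belong to a lantern. Margalit's theorem is the case $Y=T_y^k$.

The sign condition can be localized. The \emph{crossing graph} of $XYZ=1$ has a vertex for each curve in each of the three multitwists, and an edge whenever two curves cross.

\begin{thm}[General lantern characterization]\label{general}
Let $XYZ=1$ be any relation among multitwists. Let $X'$, $Y'$, $Z'$ be the parts of $X$, $Y$, $Z$ in a component of the crossing graph that has an edge. Exactly one of the following holds.
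\begin{enumerate}
\item $(X',Y',Z')=(T_x,T_y,T_z)$ for a lantern $(x,y,z)$, or $(X',Y',Z')=(T_x^{-1},T_y^{-1},T_z^{-1})$ for a lantern $(z,y,x)$.
\item Each of $X'$, $Y'$, $Z'$ has both a positive and a negative exponent.
\end{enumerate}
\end{thm}

The second alternative occurs in Putman's crossed lantern relation \cite[Section 3.1.3]{pu}. We do not classify the relations of this kind. The following observation shows that their intersection numbers are unbounded even when the number of twists is as small as possible.

\begin{thm}[Sharpness]\label{sharp}
For each odd $q\geq1$ there is a relation $XYZ=1$ on the twice-punctured torus in which each factor has the form $T_dT_{d'}^{-1}$, and curves in different factors have algebraic intersection number $\pm q$.
\end{thm}

The difficulty with mixed signs is that intersections created by one twist can be cancelled by a neighboring twist of the opposite sign. We control this through the action of lifts on the circle at infinity. This method is due to Nielsen \cite{ni}, and the monotonicity of positive twists on the circle is familiar from \cite{sw,hkm}. As in \cite{ma}, we combine an intersection inequality with the action on homology. As in \cite{dp}, we begin by comparing a curve with its image under a multitwist, paying attention to the arcs that join twists of equal sign.

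Section~\ref{prelim} sets up the language of lifts. Theorems~\ref{main}, \ref{general} and~\ref{sharp} are proved in Sections~\ref{proof}, \ref{genproof} and~\ref{sharpproof}. The supporting lemmas are collected in Section~\ref{tech}, and Section~\ref{questions} lists some open problems.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

The surface $S$ is connected, oriented and of finite type. It may have punctures and boundary, and mapping classes fix the boundary pointwise. Curves are simple and closed, are taken up to isotopy, and do not bound a disk or a once-punctured disk. We write $\gi$ and $\ai$ for geometric and algebraic intersection number, and say that $a$ \emph{crosses} $b$ if $\gi(a,b)>0$. Twists are to the left. A multitwist is always written with distinct curves and nonzero exponents.

In the rest of this section $S$ is closed and hyperbolic, with deck group $\pi$ acting on $\mathbb H^2$. A \emph{line} is a lift of a simple closed geodesic. Distinct lines have no common endpoint. A lift of a mapping class acts on the circle at infinity $S^1$, and hence on lines. \emph{Forward} means counterclockwise, and inequalities between points of an arc refer to this direction unless we say otherwise. Three lines form a \emph{triangle} $(u,v,w)$ if their endpoints occur in the forward order $u,v,w,u,v,w$.

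Let $M$ be a multitwist. An \emph{$M$-wall} is a lift of a curve in $M$. It is positive or negative according to its exponent. The walls cut $\mathbb H^2$ into \emph{$M$-regions}. Each boundary wall $b$ of a region $R$ cuts off an open arc $I_R(b)$ of $S^1$ on the side away from $R$. These arcs are the \emph{gaps} of $R$, and the complement of their union is $\partial_\infty R$. We write $M_R$ for the lift of $M$ that fixes $\partial_\infty R$ pointwise. It preserves each gap of $R$ and commutes with the stabilizer of $R$ in $\pi$.

A line $\ell$ that crosses a wall crosses a periodic sequence of walls. A region that $\ell$ crosses is \emph{positive}, \emph{negative} or \emph{mixed} for $\ell$ according as the two walls through which $\ell$ enters and leaves it are both positive, both negative, or of opposite signs.

\subsection{Formulas}

Both formulas follow directly from the definition of a Dehn twist.

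\begin{form}\label{hom}
The multitwist $M=\prod T_{c_j}^{e_j}$ acts on $H_1(S;\R)$ as $1+L_M$, where
\[ L_M(v)=\sum_j e_j\,\ai(v,c_j)[c_j]\qquad\text{and}\qquad L_M^2=0. \]
\end{form}

\begin{form}\label{jump}
Let $R$ and $R'$ be $M$-regions adjacent along a wall $b$ of exponent $e$. Let $g$ be the generator of the stabilizer of $b$ that moves $I_R(b)$ forward. Then $M_R=g^eM_{R'}$.
\end{form}

We call $M_R$ the \emph{pivot} of the region $R$. The \emph{pivots} of the wall $b$ are the $|e|-1$ lifts $g^sM_{R'}$ with $s$ strictly between $0$ and $e$.

\subsection{Basic facts}

For the first fact see \cite[Lemma 1]{ma} and \cite[Lemma 4.2]{iv}.

\begin{fact}\label{unique}
A multitwist determines its curves and their exponents. It fixes a curve $a$ if and only if none of its curves crosses $a$.
\end{fact}

\begin{fact}\label{mono}
In the notation of Formula~\ref{jump}, $M_R$ moves every point of $I_R(b)$ strictly forward if $e>0$, and strictly backward if $e<0$. If $M$ is positive, then $M_R(t)\geq g^e(t)$ for $t\in I_R(b)$.
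\end{fact}

\begin{proof}
The lift $M_{R'}$ fixes a $g$-orbit in $I_R(b)$, so $g^{-1}t<M_{R'}t<gt$ on this arc. Formula~\ref{jump} gives the first claim. If $M$ is positive, the first claim applied to $R'$ gives $M_{R'}t\geq t$.
\end{proof}

\begin{fact}\label{dyn}
A lift of $M$ that is not a pivot has exactly two fixed points on $S^1$, one attracting and one repelling. In particular, every lift has a fixed point, and a lift with at least three fixed points is $M_R$ for some $R$.
\end{fact}

\begin{proof}
A lift $\phi$ acts on the tree dual to the walls. It inverts no edge, since $M$ preserves the orientations of its curves. If $\phi$ translates along an axis, the half-planes bounded by the walls on the axis shrink to a point in each direction, and the claim follows.

Otherwise $\phi=hM_R$ with $h\in\pi$ stabilizing $R$, and $h\neq1$. Then $\phi$ fixes the two fixed points of $h$. On an arc between them that meets $\partial_\infty R$, it agrees with $h$ on an $h$-orbit, so it moves every point in the same direction as $h$. This proves the claim unless the axis of $h$ is a wall. In that case $\phi=g^sM_{R'}=g^{s-e}M_R$ moves one arc in the direction of $g^s$ and the other in the direction of $g^{s-e}$. Since $\phi$ is not a pivot, $s(s-e)>0$.
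\end{proof}

Let $\ell$ be a line that crosses an $M$-wall, and let $\phi$ be a lift of $M$ such that $\phi\ell$ crosses $\ell$. The crossing is \emph{forward} if $\phi$ moves each endpoint of $\ell$ into the arc of $S^1\setminus\partial\ell$ that follows it, and \emph{backward} otherwise. This records the orientation of the intersection of $\ell$ with $\phi\ell$.

A pivot is \emph{on} $\ell$ if it belongs to a wall crossed by $\ell$, or to a region that is positive or negative for $\ell$. We give it the sign of that wall or region.

\begin{fact}\label{diag}
A lift $\phi$ of $M$ is a pivot on $\ell$ if and only if $\phi\ell$ crosses $\ell$ and $\phi$ has fixed points on both sides of $\ell$. The crossing is forward exactly when the pivot is positive. Distinct pivots on $\ell$ give distinct lines $\phi\ell$.
\end{fact}

\begin{proof}
If $\ell$ crosses $R$, then $M_R$ moves the endpoints of $\ell$ within two different gaps. By Fact~\ref{mono}, $M_R\ell$ crosses $\ell$ forward, crosses it backward, or misses it, according as $R$ is positive, negative or mixed. A pivot of a wall moves both arcs bounded by the wall in the direction given by its sign. Conversely, if $\ell$ separates the two fixed points of a lift as in Fact~\ref{dyn}, that lift moves $\ell$ off itself. This proves the first two claims.

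Suppose that $\ell$ crosses $b_0,R,b,R',b_1$ in order. Then $g^sM_{R'}\ell$ crosses $g^{s-e}b_0$, $b$ and $g^sb_1$. So for the pivot of a region, the walls crossing both $\ell$ and $\phi\ell$ are just two walls of that region. For a pivot of $b$, the only such wall is $b$, and $\phi\ell$ determines $s$.
\end{proof}

We call the lines $\phi\ell$ of Fact~\ref{diag} \emph{$M$-diagonal}.

\subsection{Chords and strands}\label{chords}

Let $A$ and $B$ be multitwists. A \emph{$B^p$-line} is the image of an $A$-wall under a lift of $B^p$, with $p$ retained as a label. Thus the $B^0$-lines are the $A$-walls. Two $B^p$-lines never cross.

Suppose that a $B^p$-line $u$ crosses a $B^q$-line $v$, where $p>q$. The \emph{span} of the crossing is the set of $B$-walls that cross both lines. The crossing is \emph{positive} if $(v,u,b)$ is a triangle for $b$ in the span, and \emph{negative} otherwise. The span is nonempty by Lemma~\ref{span}, and the choice of $b$ does not matter because walls are disjoint.

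Fix an $A$-wall $\ell$ over a curve $a$, with stabilizer $\langle\alpha\rangle$. A \emph{chord} is an $\alpha$-orbit of $B^1$-lines, or of $B^{-1}$-lines, crossing $\ell$. These are the two \emph{kinds} of chord. The span and sign of a chord are those of its crossing with $\ell$, with spans taken modulo $\alpha$. A chord is a \emph{loop} if it lies over $B^{\pm1}(a)$, and \emph{foreign} if it comes from another curve in $A$. For a lift $\phi$ of $B$, the \emph{reverse} of the loop $\phi\ell$ is the loop $\phi^{-1}\ell$. Reversal is a bijection between the two kinds of loop, and we call the reverse of a diagonal loop diagonal. A $B^1$-chord and a $B^{-1}$-chord are \emph{linked} if they have representatives $\xi$ and $\eta$ for which $(\ell,\xi,\eta)$ is a triangle.

Finally, we introduce coordinates near a $B$-wall $b$ of exponent $f$ that is crossed by an $A$-wall. Draw $b$ vertically, with regions $R$ on its left and $R'$ on its right. The $A$-walls crossing $b$ are its \emph{strands}. Number them $\ell_x$, $x\in\Z$, from bottom to top. The upward generator $g$ of the stabilizer of $b$ sends $\ell_x$ to $\ell_{x+N}$ for some $N\geq1$. We write $x\equiv y$ for congruence modulo $N$.

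The \emph{neighbors} $\lambda(x)$ and $\rho(x)$ are the next $B$-walls crossed by $\ell_x$ on the left and on the right. They move weakly upward as $x$ increases, and strictly upward when $x$ increases by $N$. By Formula~\ref{jump}, the $B^1$-lines and $B^{-1}$-lines crossing $b$ are
\begin{equation}\label{coords}
\begin{aligned}
\xi_x&=B_R\ell_x=B_{R'}\ell_{x+fN}, &&\text{which crosses $\lambda(x)$ and $\rho(x+fN)$,}\\
\eta_x&=B_R^{-1}\ell_x=B_{R'}^{-1}\ell_{x-fN}, &&\text{which crosses $\lambda(x)$ and $\rho(x-fN)$.}
\end{aligned}
\end{equation}
If $\xi_x$ crosses $\ell_y$, then it is diagonal for $\ell_y$ exactly when $x\equiv y$. Two strands $x\not\equiv y$ are \emph{separated} if $\lambda(x')\neq\lambda(y)$ for all $x'\equiv x$, or if $\rho(x')\neq\rho(y)$ for all $x'\equiv x$.

\section{Proof of lantern characterization, positive case}\label{proof}

After a cyclic permutation, the relation reads $BAC=1$ with $A$ positive. Put
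\[ D=BA=C^{-1}. \]
We attach to each curve $a$ in $A$ an integer $m$ with $\gi(a,B(a))=2m$. We then show in turn that $m$ is $0$ or $2$, that some curve has $m=2$, and that such a curve meets one of $B$ and $C$ as it would in a lantern. Induction completes the proof. The lemmas of Section~\ref{tech} use nothing beyond Step~\ref{s:share}, and Lemma~\ref{fixed} uses none of the steps.

\setcounter{step}{-1}

\begin{step}\label{s:red} \emph{Reductions.}

Consider the following condition on a pair of multitwists.
\begin{itemize}
\item[$(*)$] Each curve in either one crosses at most one curve in the other. Two curves that cross both have exponent $1$, and they have $\gi=2$ and $\ai=0$.
\end{itemize}
If $(*)$ holds for $(B,A)$ or for $(A,C)$, then the lantern relation and Fact~\ref{unique} determine the third multitwist, and the relation is a product of disjoint lanterns. Then $(*)$ holds for both pairs. So it is enough to prove $(*)$, and we may assume that some curve in $A$ crosses a curve in $B$.

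We may also assume that $S$ is closed and hyperbolic. Replace each puncture by a boundary component, or remove a disk if $S$ is a closed torus. The relation then holds up to boundary twists \cite[Section 3.6]{fm}, which we absorb into $C$. Now attach a one-holed torus to each boundary component. These changes do not affect $(*)$.

There is a \emph{mirror symmetry} between $B$ and $C$. When the orientation of $S$ is reversed, the factors of $C^{-1}A^{-1}B^{-1}=1$ have the same curves and exponents as $C$, $A$ and $B$ had before. In this relation the roles of $B$ and $D$ are exchanged. So every definition and statement for $B$ has a counterpart for $C$, obtained from $D$ on the reversed surface. Signs of $C$-walls always refer to their exponents in $C$.

From now on $a$ is a curve in $A$, of exponent $e$, that crosses a curve in $B$. Since $B(a)=D(a)$, this is equivalent to crossing a curve in $C$. Draw a lift $\ell$ of $a$ horizontally, let $\alpha$ translate it to the right, and let $Q$ be the $A$-region above it. The $D^1$-lines are the $B^1$-lines, and the $D^{-1}$-lines are the lines
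\[ \eta'=A_Q^{-1}\eta,\qquad \eta\text{ a $B^{-1}$-line.} \]
We use this to identify the chords for $B$ with the chords for $C$. The identification respects loops and reversal. Each chord thus has a span and a sign for $B$, and another span and sign for $C$. The chords of $\xi$ and $\eta$ are linked for $C$ if $(\ell,\eta',\xi)$ is a triangle for some representatives.

For a line $u$ crossing $\ell$, write $u^+$ and $u^-$ for its upper and lower endpoints. \emph{These endpoints will be ordered from left to right.} Fact~\ref{mono} gives
\begin{equation}\label{push}
\eta^+\leq\eta'^+\qquad\text{and}\qquad\eta^-\geq\alpha\eta'^-.
\end{equation}
Also, $(\ell,u,v)$ is a triangle exactly when $u^+>v^+$ and $u^-<v^-$.
\end{step}

\begin{step}\label{s:hom} \emph{If $B=\prod T_{b_j}^{f_j}$, then $\sum_jf_j\,\ai(a,b_j)^2=0$. Equivalently, $\ai(a,B(a))=0$.}

By Formula~\ref{hom}, $D_*+D_*^{-1}=2$ on homology. Expanding gives $L_BL_A+L_AL_B=0$, and so $(L_AL_B)^2=0$. Write $A=\prod_{k=1}^n T_{a_k}^{e_k}$. We have $L_AL_B=UV$, where $U$ sends the $k$th basis vector of $\R^n$ to $[a_k]$ and $V(v)=(e_k\,\ai(L_Bv,a_k))_k$. Hence $VU$ is nilpotent. But $VU=-EG$, where
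\[ E=\operatorname{diag}(e_k),\qquad G_{kl}=\sum_jf_j\,\ai(a_k,b_j)\,\ai(a_l,b_j). \]
Since the $e_k$ are positive, $EG$ is conjugate to the symmetric matrix $E^{1/2}GE^{1/2}$. Thus $G=0$.
\end{step}

\begin{step}\label{s:diag} \emph{A forward $B^1$-loop is diagonal for $B$ and not for $C$. A backward one is diagonal for $C$ and not for $B$. If there is a loop, then $e=1$.}

Let $\xi=\phi\ell$ be a forward loop. The lifts of $B$ taking $\ell$ to $\xi$ are the $\phi\alpha^n$, and the lifts of $D$ doing so are the $\phi\alpha^nA_Q$. Lift these maps to $\R$ so that the endpoints of $\ell$ advance by less than a full turn. Then every point is displaced by less than a full turn. So such a map has a fixed point on a given side of $\ell$ exactly when its displacement is somewhere nonpositive on that side.

Now $\alpha$ moves the lower arc forward and the upper arc backward. Hence there are integers $p$ and $q$ such that $\phi\alpha^n$ has a fixed point below $\ell$ exactly when $n\leq p$, and above $\ell$ exactly when $n\geq q$. These thresholds are finite because $\alpha^n$ pushes each arc toward an endpoint of $\ell$ as $n\to\pm\infty$. Every lift has a fixed point, so $p-q+1\geq0$. This number counts the lifts with fixed points on both sides. By Fact~\ref{diag} it is $1$ if $\xi$ is $B$-diagonal and $0$ otherwise.

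The same holds for $D$, with thresholds $p'$ and $q'$. By Fact~\ref{mono}, $A_Q$ moves the upper arc weakly forward, and it moves the lower arc forward at least as far as $\alpha^e$ does. So $q'\geq q$ and $p'\leq p-e$. Therefore
\[ 0\leq p'-q'+1\leq(p-q+1)-e\leq 1-e, \]
and equality holds throughout. The backward case is the mirror image of this one.

We record the consequences. No $B$-diagonal loop is backward. So no $B$-region is negative for $\ell$, and each negative $B$-wall crossing $\ell$ has exponent $-1$. The number of forward loops is the number of pivots on $\ell$ modulo $\alpha$, which is therefore
\[ m=m(a)=\sum_jf_j\gi(a,b_j). \]
By Step~\ref{s:hom}, $m$ is even, and there are also $m$ backward loops. So there are $2m$ loops of each kind. The same statements hold for $C$, with the same $m$.
\end{step}

\begin{step}\label{s:share} \emph{Two strands of a positive wall never share a positive neighbor.}

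Otherwise two consecutive strands $\ell_0,\ell_1$ cross a region $R$ through the same two positive walls $b,b'$. Let $Q'$ be the $A$-region between them. By Lemma~\ref{fixed}, $B_RA_{Q'}$ has no fixed point in $I_{Q'}(\ell_0)$ or $I_{Q'}(\ell_1)$. The rest of $S^1$ consists of two closed arcs, contained in $I_R(b)$ and $I_R(b')$. On each, $A_{Q'}$ moves points weakly forward within the arc, and $B_R$ then moves them strictly forward within the gap. So this lift of $D$ has no fixed point, contrary to Fact~\ref{dyn}.
\end{step}

\begin{step}\label{s:loops} \emph{The span of a nondiagonal loop is a single wall. Every link between loops is of type (i) in Lemma~\ref{link}.}

Orient $a$. Let $x\not\equiv y$ be strands of a wall $b$ that both lie over $a$. Call the pair \emph{forbidden} if $b$ is positive and they cross it in the same direction, or if $b$ is negative and they cross it in opposite directions. We claim:
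\begin{itemize}
\item[$(\dagger)$] For a forbidden pair, neither $\xi_x$ nor $\eta_x$ crosses $\ell_y$ with span $\{b\}$.
\end{itemize}
Indeed, by \eqref{coords} such a crossing of $\xi_x$ would be forward and nondiagonal, contrary to Step~\ref{s:diag}. The case of $\eta_x$ follows because $B_R$ carries $(\eta_x,\ell_y)$ to $(\ell_x,\xi_y)$. By Lemma~\ref{strand}(1), a forbidden pair is never separated.

Suppose that a nondiagonal $B^1$-loop has more than one wall in its span. By Lemma~\ref{span} it has at least three, with alternating signs. The loop is backward, so its pair of strands at the first wall is not forbidden. At the second wall the relative direction is the same and the sign is opposite, so the pair there is forbidden. Lemma~\ref{strand}(2) now contradicts $(\dagger)$. By reversal, the first assertion holds for both kinds of loop. It rules out links of type (ii).

Suppose that loops $\xi$ and $\eta$ have a link of type (iii), with $\ell$ running from $b'$ to $b''$. The lines $\ell'=B_R^{-1}\xi$ and $\ell''=B_R\eta$ lie over $a$. At $b'$ the strands $\ell$ and $\ell'$ are separated, because their neighbors $b''$ and $\beta$ have different signs. So they have opposite directions, and $\ell'$ runs from $\beta$ to $b'$. Similarly $\ell''$ runs from $b''$ to $\beta$. Thus $\ell'$ and $\ell''$ form a forbidden pair at $\beta$. As this pair is not separated, some translate of $\ell''$ runs from $b'$ to $\beta$. This translate and $\ell$ form a separated forbidden pair at $b'$, a contradiction.
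\end{step}

Let $K_B$ be the number of $\pi$-orbits of pairs $(\xi,\eta)$, lying over $B(a)$ and $B^{-1}(a)$, such that $(\ell^*,\xi,\eta)$ is a triangle for at least one lift $\ell^*$ of $a$. Let $K_C$ be its mirror counterpart. The next step is a signed variant of the intersection inequality for positive multitwists in \cite[Expos\'e 4]{flp}.

\begin{step}\label{s:ineq} $4m^2\leq K_B+K_C$.

For distinct lines $\xi$ and $u$ crossing $\ell$, put $h(\xi,u)=\frac12(\epsilon^++\epsilon^-)$, where
\[ \epsilon^+=\operatorname{sign}(\xi^+-u^+),\qquad \epsilon^-=\operatorname{sign}(u^--\xi^-), \]
except that $\epsilon^+=0$ if another lift of $a$ above $\ell$ crosses both lines, and $\epsilon^-=0$ if one below $\ell$ does. The definition is unchanged by turning the picture through a half turn, so it makes sense at every lift of $a$.

Let $\omega_B$ be the sum of $h$ over the $\pi$-orbits of triples $(\ell^*,\xi,\eta)$ lying over $a$, $B(a)$, $B^{-1}(a)$ in which $\ell^*$ crosses $\xi$ and $\eta$. Here $\xi\neq\eta$ by Fact~\ref{unique}. Thus
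\[ \omega_B=\sum_{\xi,\eta}\ \sum_{n\in\Z}h(\xi,\alpha^n\eta), \]
where $\xi$ and $\eta$ run through representatives of the two kinds of loop. The terms vanish for large $|n|$.

For a fixed pair $(\xi,\eta)$, the lifts of $a$ crossing both form a finite sequence, and only the outer sides of the first and last contribute. Their total is $1$ if $(\ell^*,\xi,\eta)$ is a triangle, $-1$ if $(\ell^*,\eta,\xi)$ is a triangle, and $0$ if $\xi$ and $\eta$ are disjoint. Hence $\omega_B\leq K_B$. In the same way,
\[ \omega_C=-\sum_{\xi,\eta}\ \sum_{n\in\Z}h(\xi,\alpha^n\eta')\leq K_C. \]

Fix $\xi$. Then $\epsilon^+$ is a nonincreasing function of $u^+$: it vanishes on the arc cut off by the next lift of $a$ that $\xi$ crosses, and it equals $1$ to the left of this arc and $-1$ to the right. Likewise $\epsilon^-$ is a nondecreasing function of $u^-$ that goes from $-1$ to $1$. By \eqref{push},
\[ h(\xi,\alpha^n\eta)-h(\xi,\alpha^n\eta')\geq\tfrac12\bigl(\epsilon^-(\alpha^{n+1}\eta'^-)-\epsilon^-(\alpha^{n}\eta'^-)\bigr). \]
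The sum of the right side over $n$ is $1$. There are $(2m)^2$ pairs of loops, so $\omega_B+\omega_C\geq4m^2$.
\end{step}

If $\ell$ has positive regions, they divide the $B$-walls crossing $\ell$ into \emph{blocks}. The signs in a block are $+,-,\dots,-,+$. A block is \emph{long} if it has more than one wall. A \emph{principal pair} consists of two points at which $a$ crosses one curve of exponent $1$ in opposite directions, such that on each side of that curve at least one of the two strands has a positive neighbor. The corresponding walls along $\ell$ are \emph{principal}.

\begin{step}\label{s:two} \emph{If $m\neq0$, then $m=2$, and the following hold for both $B$ and $C$.}
\begin{enumerate}
\item \emph{There is a principal pair, and $a$ meets its curve in no other point.}
\item \emph{All walls crossing $\ell$ have exponent $\pm1$. There are two blocks modulo $\alpha$, and each contains one principal wall.}
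\item \emph{Of each kind there are two diagonal loops, whose spans are the pairs of walls bounding the two positive regions, and two nondiagonal loops, whose spans are the two principal walls. A nondiagonal loop and its reverse lie in different blocks.}
\end{enumerate}

We bound $K_B$. At a positive wall, call a pair $(x,y)$ of strands over $a$ an \emph{arrow} if $\xi_x$ crosses $\ell_y$. Arrows are counted modulo $\pi$. An arrow is diagonal if $x\equiv y$. By Step~\ref{s:loops}, distinct nondiagonal arrows give distinct nondiagonal loops, so there are at most $m$ of them. Again by Step~\ref{s:loops}, each pair counted by $K_B$ is $(\xi_x,\eta_w)$ for arrows $(x,y)$ and $(y,w)$ at some positive wall. We call it their \emph{composite}. There are three cases.

(a) \emph{Both arrows are diagonal.} Number the pivots on $\ell$ in order as $\phi_r$, $r\in\Z$. The composite is $(\phi_r\ell,\phi_{r'}^{-1}\ell)$, where both pivots have the form $g^sB_{R'}$ for one wall. Applying $g^{\pm1}$ moves $r$ and $r'$ by one step in opposite directions, so we may assume that $r'=r$ or $r'=r+1$. This gives at most $2m$ composites. The case $r'=r+1$ cannot occur if a negative wall lies between the two pivots.

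(b) \emph{Exactly one arrow is diagonal.} Fix $x<y<x+N$. Let $\delta$ be $1$ if $\lambda(x)=\lambda(y)$ and $0$ otherwise. Let $\delta'$ be $1$ if $\rho(y)=\rho(x+N)$ and $0$ otherwise. By \eqref{coords} and Step~\ref{s:loops}, $(x,y+sN)$ is an arrow exactly when $\delta\leq s\leq f-1-\delta'$. A diagonal arrow shifts its strand by $sN$ with $0\leq s\leq f$. The value $s=0$ requires a positive left neighbor, and $s=f$ requires a positive right neighbor. Shared neighbors are negative by Step~\ref{s:share}, so the diagonal arrows at $x$ and $y$ have $\delta\leq s\leq f-\delta'$. Thus the $f-\delta-\delta'$ arrows $(x,y+sN)$ give at most $2(f-\delta-\delta')$ composites. The total is at most $2m$.

(c) \emph{Neither arrow is diagonal.} The nondiagonal arrows form a directed graph on the intersection points of $a$ with the curves in $B$. It has at most $m$ edges, and each edge has distinct ends. A vertex of degree $d\leq m$ is the middle of at most $d^2/4\leq md/4$ paths of length two. The total is at most $m^2/2$.

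Hence $K_B\leq4m+m^2/2$, and the same holds for $K_C$. Step~\ref{s:ineq} gives $3m^2\leq8m$. As $m$ is even and positive, $m=2$.

Suppose that there is no principal pair for $B$. Then $\ell$ crosses a negative wall. Indeed, otherwise $\sum f_j\gi(a,b_j)=2$ is a sum of nonnegative terms, and the two strands of a nondiagonal loop form a principal pair. So (a) contributes at most $3$. Also, each nondiagonal arrow gives at most one composite in (b). If $f=1$, this is because its strands have opposite directions by $(\dagger)$ and are not a principal pair, so only one of the shifts $0$ and $N$ is available. If $f\geq2$, its two strands already account for $2(f-1)$ pivots. Then $f=2$, there are no positive regions, and only the shift $N$ is available. Thus $K_B\leq3+2+2=7$.

Suppose instead that $x<y<x+N$ is a principal pair. By Step~\ref{s:share}, both $(x,y)$ and $(y,x+N)$ are arrows, and they account for the two nondiagonal loops. A third class of strands over $a$ would be separated from $x$ or from $y$, and Lemma~\ref{strand}(1) would give a third such loop. This proves (1).

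If one of the two strands has positive neighbors on both sides, its wall is a block by itself. If not, then, since their directions are opposite, $a$ enters both walls from positive regions or leaves both into positive regions. In either case they lie in different blocks. So both pivots belong to regions, and (2) and (3) follow.

In this situation a composite in (a) with $r'=r+1$ comes from a block with one wall. It is $(\xi_x,\eta_{x+N})$ or $(\xi_y,\eta_{y+N})$, which is already counted in (c). Thus $K_B\leq2+4+2=8$.

The same bounds hold for $C$. Since $K_B+K_C\geq16$, both $B$ and $C$ have principal pairs.
\end{step}

\begin{step}\label{s:exists} \emph{Some curve in $A$ has $m=2$.}

Otherwise every $B$-region or $C$-region crossed by an $A$-wall is mixed for it. Choose a positive $B$-wall that has strands. All their left neighbors are negative, and two consecutive strands have different left neighbors. Lemma~\ref{hidden} gives a negative $C$-wall $\gamma$ and an adjacent $C$-region $P'$, such that every $B$-wall crossing $\gamma$ leaves $P'$ through a positive wall.

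An $A$-wall crossing $\gamma$ leaves $P'$ through a positive wall $c$. The neighbors of the strands of $c$ on the side of $P'$ are all negative, and they are not all equal to $\gamma$. So two consecutive strands have neighbors $\gamma$ and $\gamma'\neq\gamma$. By the mirror image of Lemma~\ref{hidden}(1), some $B$-wall crosses both $\gamma$ and $\gamma'$. This is a contradiction.
\end{step}

From now on we take $a$ with $m=2$. By Step~\ref{s:two}, no loop has a negative wall in its span, either for $B$ or for $C$.

\begin{step}\label{s:either} \emph{Any two chords of opposite kinds are linked for $B$ or for $C$.}

Choose representatives with $\eta^+<\xi^+\leq\alpha\eta^+$. If $(\ell,\xi,\eta)$ is not a triangle, then $\eta^-<\xi^-$. By \eqref{push}, $\alpha\eta'^-<\xi^-$ and $\alpha\eta'^+\geq\xi^+$. The last inequality is strict because the lines are distinct. So $(\ell,\alpha\eta',\xi)$ is a triangle.
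\end{step}

\begin{step}\label{s:foreign} \emph{For both $B$ and $C$, the span of a foreign chord is a single wall, and this wall lies in the span of every loop linked with the chord.}

Let a foreign chord $u$ be linked for $B$ with a loop $v$. The link is not of type (ii) in Lemma~\ref{link}. Suppose that it is of type (iii). Name the walls so that $u$ crosses $b'$ and $\beta$, while $v$ crosses $b''$ and $\beta$. Let $\ell'$ and $\ell''$ be the $A$-walls obtained from $u$ and $v$ by applying $B_R^{\pm1}$. We make two observations.

First, \emph{$v$ is nondiagonal and the block of $u$ is long}. At $b''$, the strands $\ell$ and $\ell''$ over $a$ have neighbors of different signs, so they are not congruent. Hence $v$ is nondiagonal, and they are the principal pair. The strand $\ell''$ has the negative neighbor $\beta$, so its block is long. That block is the one not containing $b''$, and therefore it is the block of $b'$.

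Second, \emph{$\ell'$ and $\ell''$ are separated at $\beta$}. Otherwise an element of the stabilizer of $\beta$, which preserves $R$, takes $b''$ to $b'$. By Step~\ref{s:two}(1), the crossings of $\ell$ with $b'$ and $b''$ then form the principal pair. Both have a positive neighbor on the side of $R$, whereas $\ell''$ has a negative one. This contradicts Step~\ref{s:two}(1).

Let $\mathcal N_B$ be the finite set of chords that are negative for $B$. They are all foreign. Let $\mathcal H_B\subset\mathcal N_B$ consist of those whose span is a single wall, at which their strand is not separated from $\ell$. Define $\mathcal N_C$ and $\mathcal H_C$ likewise. By the second observation and Lemma~\ref{strand}(1), a link of type (iii) between a foreign chord and a loop gives a chord in $\mathcal N_B\setminus\mathcal H_B$, once we translate $\ell''$ to $\ell$.

Now let $u\in\mathcal N_B$. By Lemma~\ref{link} it is linked for $B$ with no loop. By Step~\ref{s:either} it is linked for $C$ with all four loops of the opposite kind. Its $C$-span lies in one block, by Lemma~\ref{span}. By the first observation, its links with the two diagonal loops are of type (i). So its $C$-span contains both ends of the block, and is the whole block. Its link with the nondiagonal loop in the other block must be of type (iii). So its own block is long.

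Take the partner of $u$ at the second wall of this block, as in Lemma~\ref{strand}(2). The partner lies in $\mathcal H_C$, and it determines $u$. With mirror symmetry, we obtain
\[ |\mathcal N_B|\leq|\mathcal H_C|\leq|\mathcal N_C|\leq|\mathcal H_B|\leq|\mathcal N_B|. \]
So $\mathcal N_B=\mathcal H_B$ and $\mathcal N_C=\mathcal H_C$. It follows that no foreign chord has a link of type (iii) with a loop. We have just seen that a negative chord produces such a link, so there are no negative chords.

Finally, a foreign span with more than one wall would have a negative wall in its interior. The partner at that wall would be a negative chord. This proves both assertions.
\end{step}

\begin{step}\label{s:short} \emph{For one of $B$ and $C$, neither block is long.}

We first note that $\ell$ cannot be either of the two strands in Lemma~\ref{hidden}. If it were, then by part (2) of that lemma, $\gamma$ or $A_{Q'}\gamma$ would cross two negative $B$-walls in one $\alpha$-orbit. Every loop has a representative that crosses $\ell$ between these walls. It crosses neither wall, so it separates them. Thus $\gamma$ crosses a $B^1$-loop, or $A_{Q'}\gamma$ crosses a $B^{-1}$-loop. Since $A_{Q'}$ and $A_Q$ differ by a power of $\alpha$, in either case the negative wall $\gamma$ lies in the $C$-span of a loop. This is impossible.

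Suppose that $B$ has a long block. One of its end walls, say $b$, is not principal. After turning the picture if necessary, $b$ is the right end. Number the strands of $b$ so that $\ell=\ell_0$. Then $\lambda(0)$ is negative. The wall $\rho(0)$ is positive, so by Step~\ref{s:share} it is shared with no other strand.

If $\lambda(1-N)=\lambda(0)$, then $\lambda(1)=g\lambda(0)$ is a different negative wall, and Lemma~\ref{hidden} applies to $\ell_0$ and $\ell_1$. We have excluded this. Likewise $\lambda(N-1)\neq\lambda(0)$. By \eqref{coords}, the lines
\[ \xi=\xi_{1-N}\qquad\text{and}\qquad\eta=\eta_{N-1} \]
both cross $\ell$ with span $\{b\}$. They are foreign, since no loop has this span.

Let $\sigma$ be the diagonal $B^1$-loop of the positive region at the left end of the block, and let $\bar\sigma$ be its reverse. By Step~\ref{s:foreign}, $\xi$ is linked for $B$ neither with $\bar\sigma$ nor with the two nondiagonal $B^{-1}$-loops. So it is linked with all three for $C$, and the single wall in its $C$-span lies in all three of their $C$-spans.

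By Step~\ref{s:diag}, the last two loops are the diagonal loops for $C$. So this wall bounds both positive $C$-regions, and it is a block by itself. It is also the $C$-span of $\bar\sigma$, which is nondiagonal for $C$. The same argument with $\eta$ shows that the $C$-span of $\sigma$ is a block by itself. These two blocks are different by Step~\ref{s:two}(3). So neither $C$-block is long.
\end{step}

\begin{step} \emph{The relation is a product of disjoint lanterns.}

We use induction on the number of curves in $A$. The case in which no curve in $A$ crosses a curve in $B$ was settled in Step~\ref{s:red}. By Steps~\ref{s:two}, \ref{s:exists} and~\ref{s:short} and mirror symmetry, we may assume that $a$ crosses exactly one curve $b$ in $B$, that $b$ has exponent $1$, and that $\gi(a,b)=2$ and $\ai(a,b)=0$. By Step~\ref{s:diag}, $a$ also has exponent $1$.

Write $B=B_1T_b$ and $A=T_aA_1$. Let $(b,a,z)$ be the lantern on a neighborhood $\Sigma$ of $a\cup b$. The curves in $B_1$ can be made disjoint from $\Sigma$, so
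\[ B'=BT_a=B_1T_{\partial\Sigma}T_z^{-1} \]
is a multitwist in which $z$ has exponent $-1$. We have $B'A_1C=1$, and by induction $(B',A_1)$ satisfies $(*)$. In particular no curve in $A_1$ crosses $z$.

The curves $a$ and $z$ fill $\Sigma$, so the curves in $A_1$ can also be made disjoint from $\Sigma$. Thus among the curves in $A$ and $B$, the curves $a$ and $b$ cross only each other. Any curve that crosses a curve in $A_1$ has the same exponent in $B$ as in $B'$. Hence $(B,A)$ satisfies $(*)$, and Theorem~\ref{main} is proved. \qed
\end{step}

\section{Proof of general lantern characterization}\label{genproof}

Let $S'$ be the subsurface filled by the curves of the given component. All other curves of the relation can be made disjoint from $S'$. So $X'Y'Z'$ is supported on $S'$ and equals a mapping class supported off $S'$. It therefore becomes trivial on cutting along $\partial S'$, which means that it is a multitwist $W$ about $\partial S'$ \cite[Section 3.6]{fm}.

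Suppose that alternative (2) fails. After permuting the relation cyclically, and inverting it if necessary, we may assume that $X'$ is positive. Theorem~\ref{main} applies to
\[ X'\,Y'\,(Z'W^{-1})=1. \]
Apart from the isolated vertices contributed by $W$, the crossing graph of this relation is connected and has an edge. So there is exactly one lantern, and it contains all the curves in $X'$, $Y'$ and $Z'$. This is alternative (1). \qed

\section{Proof of sharpness}\label{sharpproof}

We use point pushing, as Putman does for the crossed lantern \cite{pu}. Let $s,t$ be a basis for the fundamental group of a once-punctured torus, and write $q=2n+1$. Each of the elements
\[ u=s,\qquad v=t^nst^{n+1},\qquad uv=(st^n)^2t \]
belongs to a basis. For the last one, note that $st^n,t$ is a basis. Every outer automorphism of this free group is induced by a homeomorphism, so each of the three elements is conjugate to a simple nonseparating loop.

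Regard the base point as a second puncture. Pushing it along a simple nonseparating loop gives $T_dT_{d'}^{-1}$, where $d$ and $d'$ are the two sides of the loop \cite[Section 4.2]{fm}. Pushing along a conjugate loop gives a conjugate multitwist, whose curves have the same homology class on the closed torus. So the pushes along $u$, $v$ and $(uv)^{-1}$, taken in the appropriate order, are multitwists of the required form with trivial product. The classes of $u$, $v$ and $uv$ are $(1,0)$, $(1,q)$ and $(2,q)$, and any two of these have intersection number $\pm q$. \qed

\section{Technical lemmas}\label{tech}

Here $A$, $B$, $C$ and $D$ are as in Section~\ref{proof}, on a closed hyperbolic surface. The first lemma uses only that $A$ is positive.

\begin{lem}\label{fixed}
Let $\ell$ be a wall of an $A$-region $Q'$, and suppose that $\ell$ crosses two walls of a $B$-region $R$. If $B_RA_{Q'}$ fixes $t\in I_{Q'}(\ell)$, then the subarc $[t,A_{Q'}t]$ of $I_{Q'}(\ell)$ lies in a gap of $R$ whose wall is negative and crosses $\ell$.
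\end{lem}

\begin{proof}
The points $t$ and $A_{Q'}t=B_R^{-1}t$ are distinct, so they lie in one gap $J$ of $R$. This gap contains at most one endpoint of $\ell$. So $J\cap I_{Q'}(\ell)$ is connected, and it contains $[t,A_{Q'}t]$. By Fact~\ref{mono}, the wall of $J$ is negative, and $J$ contains $[t,\alpha t]$ for a generator $\alpha$ of the stabilizer of $\ell$. If $J$ contained no endpoint of $\ell$, then $J$ and $\alpha J$ would overlap without being nested. Two $B$-walls would then cross.
\end{proof}

\begin{lem}\label{span}
Let a $B^p$-line $u$ cross a $B^q$-line $v$, where $p>q$. The span is a finite nonempty sequence of consecutive walls, and its end walls have the sign of the crossing. One of the following holds.
\begin{enumerate}
\item $u=B_R^{p-q}v$ for a region $R$ that is positive for $v$, and the span consists of two walls of $R$.
\item The signs alternate along the span. In this case, if $p=1$ and $q=-1$, the span is a single wall.
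\end{enumerate}
\end{lem}

\begin{proof}
For any region $R$, the line $v_R=B_R^{q-p}u$ is a $B^q$-line, so it does not cross $v$. Its endpoints are obtained from those of $u$ by moving within gaps of $R$. Suppose the span is empty, and take $R$ to contain the crossing point. Then no gap of $R$ contains two of the four endpoints, so $v_R$ crosses $v$, a contradiction. The span is finite because $u$ and $v$ have distinct endpoints. It is consecutive because a wall that separates two of its members crosses both lines.

Let $b$ be an end wall of the span, and let $R$ be the region just beyond it. The lines $u$ and $v$ leave $R$ through different walls. Since $u$ crosses $v$ and $v_R$ does not, $B_R^{p-q}$ carries the endpoint of $v_R$ in $I_R(b)$ past that of $v$. By Fact~\ref{mono}, the endpoint of $u$ comes after that of $v$ exactly when $b$ is positive. This is the condition for $(v,u,b)$ to be a triangle.

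Suppose that two consecutive walls of the span have the same sign, and let $R$ lie between them. The $A$-walls $B_R^{-p}u$ and $B_R^{-q}v$ cross both. By Step~\ref{s:diag} the sign is positive, and by Step~\ref{s:share} these $A$-walls coincide. The proof of Fact~\ref{diag} then gives (1).

Finally, suppose that $\xi_x$ and $\eta_w$ share both neighbors at a wall. Then $|x-w|<N$ and $|x-w+2fN|<N$, which is absurd. So their span has at most two walls. An alternating span has odd length, since its ends have the same sign.
\end{proof}

\begin{lem}\label{strand}
The following hold at any $B$-wall $b$.
\begin{enumerate}
\item If $x$ and $y$ are separated, then for some $x'\equiv x$, one of $\xi_{x'}$ and $\eta_{x'}$ crosses $\ell_y$ with span $\{b\}$.
\item Suppose that $\xi_x$ crosses $\ell_y$, with $b$ in the interior of the span. Then $x$ and $y$ are neither congruent nor separated, and the \emph{partner} $\eta_{x+fN}=(B_RB_{R'})^{-1}\xi_x$ crosses $\ell_y$ with span $\{b\}$. The same holds for $\eta_x$, with partner $\xi_{x-fN}$.
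\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $x<y<x+N$. By symmetry we may suppose that the separation is on the right. At most one of $\lambda(x)$ and $\lambda(x+N)$ equals $\lambda(y)$. Among the lines \eqref{coords}, one joins $\lambda(x)$ to $\rho(x+|f|N)$ and one joins $\lambda(x+N)$ to $\rho(x+N-|f|N)$. At least one of these two has the required property.

For (2), we have $\lambda(x)=\lambda(y)$ and $\rho(x+fN)=\rho(y)$. So $|x-y|<N$ and $|x+fN-y|<N$. Hence $|f|=1$, and $y$ lies strictly between $x$ and $x+fN$. The partner joins $\lambda(x+fN)\neq\lambda(y)$ to $\rho(x)\neq\rho(y)$, and these walls lie on opposite sides of $\ell_y$. The argument for $\eta_x$ is the same.
\end{proof}

In the next lemma, the spans and signs of $\xi$ and $\eta$ are those of their crossings with $\ell$.

\begin{lem}\label{link}
Let $(\ell,\xi,\eta)$ be a triangle formed by an $A$-wall, a $B^1$-line and a $B^{-1}$-line. One of the following holds.
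\begin{itemize}
\item[(i)] The spans of $\xi$ and $\eta$ share a positive wall, and both $\xi$ and $\eta$ are positive.
\item[(ii)] The spans share a negative wall, and one of $\xi$ and $\eta$ is positive.
\item[(iii)] Some region $R$ has distinct positive walls $b',b''$ and a negative wall $\beta$ such that $\ell$ crosses $b'$ and $b''$, the line $\xi$ crosses $b'$ and $\beta$, and $\eta$ crosses $b''$ and $\beta$. Both $\xi$ and $\eta$ are positive.
\end{itemize}
\end{lem}

\begin{proof}
Apply Lemma~\ref{span} to the crossing of $\xi$ with $\eta$. If it is positive, there is a positive wall $b$ for which $(\xi,b,\eta)$ is a triangle. The endpoints then occur in the order $\ell,\xi,b,\eta$, repeated twice. This gives (i).

Otherwise its span is a single negative wall $\beta$, and $(\beta,\xi,\eta)$ is a triangle. If $\beta$ crosses $\ell$, the order is $\ell,\beta,\xi,\eta$ or $\beta,\ell,\xi,\eta$, repeated twice. In the first case $\eta$ is positive, and in the second $\xi$ is. This gives (ii).

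If $\beta$ does not cross $\ell$, let $R$ be the region adjacent to $\beta$ on the side of $\ell$. The lines $\xi$ and $\eta$ leave $R$ through distinct walls $b'$ and $b''$. These are positive, by Step~\ref{s:diag} applied to $B_R^{-1}\xi$ and $B_R\eta$. Some wall crosses both $\ell$ and $\xi$, and it is either $b'$ or a wall beyond $b'$. So $\ell$ has an endpoint in $I_R(b')$. Similarly it has one in $I_R(b'')$. The walls $b'$ and $b''$ are ends of the spans of $\xi$ and $\eta$, so both lines are positive.
\end{proof}

The last lemma deals with two consecutive strands that pass from one positive wall to two different negative walls.

\begin{lem}\label{hidden}
Let $R$ be a $B$-region with a positive wall $b$ and distinct negative walls $\beta_0,\beta_1$. Let $\ell_0,\ell_1$ be consecutive strands of $b$ such that $\ell_s$ crosses $\beta_s$, and let $Q'$ be the $A$-region between them. After exchanging the indices if necessary, there is a negative $C$-wall $\gamma$ with the following properties.
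\begin{enumerate}
\item $\gamma$ crosses $\ell_0$, $\ell_1$, $\beta_0$ and $\beta_1$.
\item For suitable generators $\alpha_s$ of the stabilizers of the $\ell_s$, the line $\gamma$ crosses $\beta_0$ and $\alpha_0^{-1}\beta_0$, and the line $A_{Q'}\gamma$ crosses $\beta_1$ and $\alpha_1\beta_1$.
\item $\gamma$ bounds a $C$-region $P'$ such that every $B$-wall crossing $\gamma$ leaves $P'$ through a positive wall.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p_s\in I_R(b)$ and $q_s\in I_R(\beta_s)$ be the endpoints of $\ell_s$. Choose the indices so that their forward order is $q_0,p_0,p_1,q_1$. Then $(q_0,p_0)$ and $(p_1,q_1)$ are gaps of $Q'$. Let $\alpha_0$ and $\alpha_1$ move these gaps forward.

Consider the lift $\phi=B_RA_{Q'}$ of $D$. Measure displacements using the lifts of $B_R$ and $A_{Q'}$ to $\R$ that have fixed points. Then $\phi\geq B_R$, with equality at the $p_s$ and the $q_s$. So the displacement of $\phi$ is positive on $I_R(b)$, negative at $q_0$ and $q_1$, and nonnegative on $\partial_\infty R$. Since $\beta_0\neq\beta_1$, the arc $(q_1,q_0)$ meets $\partial_\infty R$. Thus $\phi$ has fixed points in each of $(q_0,p_0)$, $(p_1,q_1)$ and $(q_1,q_0)$.

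By Fact~\ref{dyn}, $\phi=D_P$ for a $C$-region $P$. The arc $I_R(b)$ lies in a gap $I_P(\gamma)$ that is moved forward, so $\gamma$ is a negative $C$-wall. Its endpoints satisfy $u_0\in(q_0,p_0)$ and $u_1\in(p_1,q_1)$, so $\gamma$ crosses both strands. By Lemma~\ref{fixed} and Fact~\ref{mono},
\[ [u_s,\alpha_su_s]\subset[u_s,A_{Q'}u_s]\subset I_R(\beta_s). \]
This proves (1). It also shows that
\[ u_0\in\alpha_0^{-1}I_R(\beta_0)\subset I_R(\beta_0),\qquad A_{Q'}u_1\in\alpha_1I_R(\beta_1)\subset I_R(\beta_1). \]
Since $u_1\in I_R(\beta_1)$ and $A_{Q'}u_0\in I_R(\beta_0)$, this proves (2).

Let $P'$ be the other region adjacent to $\gamma$. By Step~\ref{s:diag}, $\gamma$ has exponent $-1$ in $C$, and $p_0$ lies in a gap $J$ of $P'$ whose wall is positive. So $D_P=gD_{P'}$, where $g$ generates the stabilizer of $\gamma$. The arc $I_R(b)$ contains both $p_0\in J$ and $B_Rp_0=D_Pp_0\in gJ$. Hence the $\langle g\rangle$-translates of $J$ and $I_R(b)$ cover $I_P(\gamma)$.

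A $B$-wall crossing $\gamma$ has exactly one endpoint in $I_P(\gamma)$. It crosses no translate of $b$, so this endpoint lies in a translate of $J$. This proves (3).
\end{proof}

\section{Questions}\label{questions}

\paragraph{Mixed relations} Theorem~\ref{general} reduces the classification of relations $XYZ=1$ to the case in which all three multitwists have exponents of both signs. The examples of Theorem~\ref{sharp} lie on a torus. Can a component of the crossing graph fill a subsurface of genus at least two?

\paragraph{Roots of multitwists} Suppose that $X$ is a positive multitwist and $Y$ is an arbitrary one. When is $(XY)^k$ a multitwist for some $k\geq2$? The $2$-chain relation is an example. Step~\ref{s:diag} does not apply here, since a lift of a root of a multitwist need not have a fixed point.

\begin{thebibliography}{99}

\bibitem{dp} R de Pool, \emph{Braided multitwists}, Algebr. Geom. Topol. 25 (2025) 4185--4207

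\bibitem{fm} B Farb, D Margalit, \emph{A primer on mapping class groups}, Princeton University Press (2012)

\bibitem{flp} A Fathi, F Laudenbach, V Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979)

\bibitem{ht} H Hamidi-Tehrani, \emph{Groups generated by positive multi-twists and the fake lantern problem}, Algebr. Geom. Topol. 2 (2002) 1155--1178

\bibitem{hkm} K Honda, W\,H Kazez, G Mati\'c, \emph{Right-veering diffeomorphisms of compact surfaces with boundary}, Invent. Math. 169 (2007) 427--449

\bibitem{iv} N\,V Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr. 115, Amer. Math. Soc. (1992)

\bibitem{le} C\,J Leininger, \emph{On groups generated by two positive multi-twists: Teichm\"uller curves and Lehmer's number}, Geom. Topol. 8 (2004) 1301--1359

\bibitem{ma} D Margalit, \emph{A lantern lemma}, Algebr. Geom. Topol. 2 (2002) 1179--1195

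\bibitem{ni} J Nielsen, \emph{Untersuchungen zur Topologie der geschlossenen zweiseitigen Fl\"achen}, Acta Math. 50 (1927) 189--358

\bibitem{pu} A Putman, \emph{An infinite presentation of the Torelli group}, Geom. Funct. Anal. 19 (2009) 591--643

\bibitem{sw} H Short, B Wiest, \emph{Orderings of mapping class groups after Thurston}, Enseign. Math. 46 (2000) 279--312

\end{thebibliography}

\end{document}
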